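\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\SX}{{\mathbb X}}
\newcommand{\SR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\D}{{\texttt{D}}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\dt}{\delta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence of the WCGA]{Banach spaces in which the Weak Chebyshev Greedy Algorithm converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real Banach spaces in which the Weak Chebyshev Greedy Algorithm (WCGA) converges for every dictionary and every initial vector. They are the smooth spaces whose separable subspaces have duals with the weak$^*$ Kadec--Klee property. The criterion does not depend on the weakness parameter. For reflexive spaces it reduces to Fr\'echet differentiability of the norm, a condition which we show to be insufficient in general. For smooth spaces the criterion is equivalent to a qualitative form of the property $\D$ of Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov.
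\end{abstract}

\maketitle

\section{Introduction}

A greedy algorithm builds a sparse approximant one term at a time, and the first thing to know about it is whether the error tends to zero. In this paper we determine the Banach spaces where this is always the case for the Weak Chebyshev Greedy Algorithm, the Banach space version of orthogonal matching pursuit introduced in \cite{Tem01}.

Throughout, $\SX$ is a \emph{real} Banach space. A \emph{dictionary} is a set $\cD$ of unit vectors whose linear span is dense in $\SX$. We write $[x_1,\dots,x_n]$ for the linear span of $x_1,\dots,x_n$. A \emph{norming functional} of $f\neq0$ is an element $F_f\in\SX^*$ with $\|F_f\|=1$ and $F_f(f)=\|f\|$, and $\SX$ is \emph{smooth} when $F_f$ is unique for all $f\ne0$. Fix a weakness parameter $\tau\in(0,1]$.

\smallskip\noindent{\bf Weak Chebyshev Greedy Algorithm (WCGA).} Start from $f_0=f$. If $f_n\neq0$, take a norming functional $F_{f_n}$ and an element $\phi_{n+1}\in\cD$ with
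\begin{equation}\label{greedy}
|F_{f_n}(\phi_{n+1})|\geq\tau\sup_{\phi\in\cD}|F_{f_n}(\phi)|.
\end{equation}
The next residual $f_{n+1}$ is $f$ minus a best approximant to $f$ from $[\phi_1,\dots,\phi_{n+1}]$.

\smallskip
A sequence of admissible choices is called a \emph{realization}. Following \cite{Tem25}, we use the terminology below.

\begin{definition}
The WCGA with parameter $\tau$ \emph{converges in $\SX$} if $\|f_n\|\to0$ for every dictionary $\cD$, every $f\in\SX$ and every infinite realization.
\end{definition}

Temlyakov has asked for characterizations of the spaces in which the basic greedy algorithms converge in this sense; see the lists of problems in \cite{Tem03} and \cite[Chapter V]{Tem25}. For the WCGA the following was known. It converges in all uniformly smooth spaces \cite{Tem01}, and this is still the usual setting of the theory, see e.g.\ \cite{Tem11,Tem25,ST26}. Dilworth, Kutzarova and Temlyakov \cite{DKT} proved convergence in reflexive spaces which have the Kadec--Klee property and a Fr\'echet differentiable norm. In the other direction, smoothness is necessary but not sufficient; see Dereventsov \cite{Der16,Der17}. Earlier examples of divergence, for other algorithms, appear in \cite{DGDS,Liv03}. To our knowledge no necessary and sufficient condition was available, even for reflexive spaces.

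Our criterion is related to an idea from \cite{DGHKT}, where it serves to improve the Lebesgue-type inequalities of \cite{Tem14}. It is observed there that the modulus of smoothness enters the analysis of the WCGA only through a one-step estimate along the dictionary,
\begin{equation}\label{Ds}
\dist(f,[\phi])\leq\|f\|\big(1-c_1|F_f(\phi)|^s\big),\qquad f\neq0,\quad\phi\in\cD,
\end{equation}
called property $\D(s,c_1)$. The following property is a qualitative consequence of \eqref{Ds}.

\begin{definition}\label{D0}
Let $\SX$ be smooth. We say that $(\SX,\cD)$ has \emph{property $\D_0$} if the following holds for all $f\in\SX$ and all sequences $(\phi_n)_{n\ge1}$ in $\cD$. If $f_n$ is the residual of a best approximation to $f$ from $[\phi_1,\dots,\phi_n]$, and $\inf_n\|f_n\|>0$, then
\[
\lim_{n\to\infty}F_{f_n}(\phi_{n+1})=0.
\]
We say that $\SX$ has property $\D_0$ if this holds when $\cD$ is the whole unit sphere.
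\end{definition}

Property $\D(s,c_1)$ implies $\D_0$, since $\|f_{n+1}\|\le\dist(f_n,[\phi_{n+1}])$ and \eqref{Ds} force $\sum_n|F_{f_n}(\phi_{n+1})|^s<\infty$. We shall identify $\D_0$ with a classical geometric condition. Recall that a dual space $Z^*$ has the \emph{weak$^*$ Kadec--Klee property} if
\[
\|G_k\|\le1=\|F\|\quad\text{and}\quad G_k\to F\text{ weak}^*\qquad\Longrightarrow\qquad\|G_k-F\|\to0 .
\]
Our main result is the following.

\begin{theorem}\label{th_main}
For a real Banach space $\SX$ the following are equivalent.
\begin{enumerate}
\item[(i)] The WCGA converges in $\SX$ for every $\tau\in(0,1]$.
\item[(ii)] The WCGA converges in $\SX$ for some $\tau\in(0,1]$.
\item[(iii)] $\SX$ is smooth and has property $\D_0$.
\item[(iv)] $\SX$ is smooth, and $Z^*$ has the weak$^*$ Kadec--Klee property for every separable closed subspace $Z\subset\SX$.
\end{enumerate}
If $\SX$ is separable, it suffices to consider $Z=\SX$ in {\rm(iv)}.
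\end{theorem}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) follow from a short compactness argument, in the spirit of \cite{DKT}. The substance of the theorem is the converse, which we prove in a stronger form.

\begin{theorem}\label{th_div}
Suppose that $\SX$ is smooth and does not satisfy {\rm(iv)}. Then there are a dictionary $\cD$ and a vector $f\in\SX$ such that
\begin{enumerate}
\item[(a)] every vector of $\SX$ is a linear combination of two elements of $\cD$;
\item[(b)] when the WCGA with $\tau=1$ is applied to $f$, exactly one element of $\cD$ satisfies \eqref{greedy} at each step, and $\inf_n\|f_n\|>0$.
\end{enumerate}
\end{theorem}

Thus divergence is caused neither by the weakness parameter nor by an unlucky way of breaking ties. It also occurs for a $2$-sparse vector, so no Lebesgue-type inequality can hold for this dictionary.

We give three applications. The first removes the Kadec--Klee assumption from the theorem of \cite{DKT}, and shows that what remains is necessary.

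\begin{corollary}\label{c_refl}
If the WCGA converges in $\SX$, then the norm of $\SX$ is Fr\'echet differentiable away from $0$. For reflexive $\SX$ the converse is also true.
\end{corollary}

The second solves the isomorphic version of the problem for separable spaces.

\begin{corollary}\label{c_iso}
A separable space $\SX$ has an equivalent norm in which the WCGA converges if and only if $\SX^*$ is separable.
\end{corollary}

For instance, $c_0$ has such a norm, while $\ell^1$, $L^1[0,1]$ and $C[0,1]$ do not. The third shows that reflexivity cannot be dropped from Corollary \ref{c_refl}.

\begin{corollary}\label{c_ex}
The space $c_0\oplus\ell^2$ has an equivalent Fr\'echet differentiable norm in which the WCGA does not converge, for any $\tau\in(0,1]$.
\end{corollary}

Let us describe the proof of Theorem \ref{th_div}. If (iv) fails, then there is a norm-one functional $F$ which is a weak$^*$ limit, but not a norm limit, of functionals in the dual ball. We want to keep the algorithm inside $\ker F$ forever. For this, the functional $F_{f_n}$ has to stay far from $F$ at \emph{every} step. The main difficulty is that $F$ need not attain its norm. The selected subspaces must then absorb better and better almost norming vectors of $F$, in directions where $F_{f_n}$ may nearly vanish.

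Our way of overcoming it resembles the device behind the lower bounds in \cite[\S\S4--5]{DGHKT}. There, two blocks of a vector are given amplitudes which equalize the values of the norming functional, and this lets one dictate the greedy choices. Here we combine the direction to be absorbed with a second one, and adjust the amplitude of the latter at each step. The unabsorbed part then decays geometrically, by the mechanism that produces exponential growth in Gaussian elimination with partial pivoting \cite{Wil61}.

Section \ref{S_pre} collects the tools, and \S\ref{S_suf} contains the sufficiency part. Theorems \ref{th_div} and \ref{th_main} are proved in \S\ref{S_div}, and the corollaries in \S\ref{S_app}.

\section{Preliminaries}\label{S_pre}

\subsection{Norming functionals of residuals}

We regard $\SX$ as a subspace of $\SX^{**}$, and write $x\equiv y\pmod Y$ when $x-y\in Y$. Subspaces of smooth spaces are smooth, by the Hahn--Banach theorem. The next lemma is well known.

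\begin{lemma}\label{L_F}
Let $\SX$ be smooth, let $Y\subset\SX$ be finite dimensional, and let $f\notin Y$. There is exactly one $F_{f,Y}\in\SX^*$ with
\[
\|F_{f,Y}\|=1,\qquad F_{f,Y}|_Y=0,\qquad F_{f,Y}(f)=\dist(f,Y).
\]
It is the norming functional of $f-g$ for every best approximant $g\in Y$.
\end{lemma}

\begin{proof}
Such a functional exists by the Hahn--Banach theorem. It takes the value $\|f-g\|$ at $f-g$, so it is unique by smoothness.
\end{proof}

We shall estimate $F_{f,Y}$ from below by combining two simple inequalities. First,
\begin{equation}\label{lowdist}
\dist(f,Y)\geq G(f)/\|G\|\qquad\text{if }G\in\SX^*\setminus\{0\}\text{ and }G|_Y=0.
\end{equation}
Second, since $F_{f,Y}(x)\le\dist(x,Y)$, we have
\begin{equation}\label{lowF}
F_{f,Y}(e)\geq\frac{\dist(f,Y)-\dist(x,Y)}{\la}\qquad\text{if }f\equiv x+\la e\!\!\pmod Y,\ \ \la>0.
\end{equation}
While \eqref{Ds} turns a large value of the norming functional into a decrease of the norm, \eqref{lowF} goes in the opposite direction.

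\subsection{Failure of the weak$^*$ Kadec--Klee property}

\begin{definition}
Let $c>0$. A \emph{$c$-defect} in $\SX^*$ is a pair $(F,(G_k)_{k\ge1})$ such that
\[
\|F\|=1,\qquad\|G_k\|\le1,\qquad G_k\to F\text{ weak}^*,\qquad\|G_k-F\|\geq3c .
\]
It is \emph{anchored} at $\xi\in\SX^{**}$ if $\|\xi\|=\xi(F)=1$ and $\xi(G_k)\to1$.
\end{definition}

Clearly $c<1$, and $\SX^*$ fails the weak$^*$ Kadec--Klee property if and only if it contains a $c$-defect for some $c>0$. A defect supplies directions which are invisible to any given finite set of functionals, and along which the norm grows linearly.

\begin{lemma}\label{L_new}
Let $(F,(G_k))$ be a $c$-defect. Let $E\subset\SX^{**}$ be a finite dimensional subspace with $\zeta(G_k)\to\zeta(F)$ for all $\zeta\in E$; this is automatic if $E\subset\SX$. Let $\Lambda\subset\SX^*$ be finite and $\eta>0$. Then there are $G\in\SX^*$ and $e\in\SX$ such that
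\begin{gather*}
\|G\|\leq1+\eta,\qquad\zeta(G)=\zeta(F)\quad\text{for all }\zeta\in E,\\
\|e\|\leq1,\qquad G(e)=c,\qquad H(e)=0\quad\text{for all }H\in\Lambda\cup\{F\}.
\end{gather*}
\end{lemma}

\begin{proof}
Take a basis $\zeta_1,\dots,\zeta_d$ of $E$ and $H_1,\dots,H_d\in\SX^*$ with $\zeta_i(H_j)=\dt_{ij}$. Put
\[
W_k=G_k-F-\sum_{j=1}^d\zeta_j(G_k-F)\,H_j .
\]
Then $\zeta(W_k)=0$ for $\zeta\in E$, and the sum tends to $0$ in norm. Hence $W_k\to0$ weak$^*$, $\liminf\|W_k\|\geq3c$ and $\limsup\|F+W_k\|\leq1$.

Let $N$ be the span of $\Lambda\cup\{F\}$. We claim that $\dist(W_k,N)>c$ for large $k$. Otherwise, along a subsequence, there are $N_k\in N$ with $\|W_k-N_k\|\leq c$, and we may assume that $N_k$ converges in norm to some $N_\infty$. Weak$^*$ lower semicontinuity of the norm gives $\|N_\infty\|\leq c$. So $\limsup\|W_k\|\leq2c$ along this subsequence, a contradiction.

Now $\dist(W_k,N)$ is the norm of the restriction of $W_k$ to $\bigcap_{H\in N}\ker H$. For large $k$ this subspace therefore contains a vector $e$ with $\|e\|\le1$ and $W_k(e)=c$, and we take $G=F+W_k$.
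\end{proof}

We also need the principle of local reflexivity; see \cite{JRZ} or \cite{AK}.

\begin{lemma}\label{L_PLR}
Let $E\subset\SX^{**}$ be finite dimensional, $\Lambda\subset\SX^*$ finite, and $\eta>0$. There is a linear map $T\colon E\to\SX$ which is the identity on $E\cap\SX$ and satisfies
\[
(1+\eta)^{-1}\|\zeta\|\leq\|T\zeta\|\leq(1+\eta)\|\zeta\|,\qquad H(T\zeta)=\zeta(H),\qquad\zeta\in E,\ H\in\Lambda.
\]
\end{lemma}

\section{Property $\D_0$ and convergence}\label{S_suf}

In this section $\SX$ is smooth. Given $f$ and $(\phi_n)$ as in Definition \ref{D0}, we write $Y_n=[\phi_1,\dots,\phi_n]$ and $F_n=F_{f_n}=F_{f,Y_n}$.

\begin{proposition}\label{P_conv}
If $(\SX,\cD)$ has property $\D_0$, then $\|f_n\|\to0$ for every $f\in\SX$, every $\tau\in(0,1]$ and every infinite realization of the WCGA with respect to $\cD$.
\end{proposition}

\begin{proof}
The norms $\|f_n\|$ are non-increasing. If their limit is positive, then property $\D_0$ and \eqref{greedy} give $F_n(\phi)\to0$ for all $\phi\in\cD$. Since $\|F_n\|=1$ and the span of $\cD$ is dense, it follows that $\|f_n\|=F_n(f)\to0$, a contradiction.
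\end{proof}

\begin{proposition}\label{P_KK}
Condition {\rm(iv)} implies that $\SX$ has property $\D_0$.
\end{proposition}

\begin{proof}
Suppose that $d=\lim\|f_n\|>0$ and that $|F_n(\phi_{n+1})|\geq\e>0$ along a subsequence. Let $Y$ be the closure of $\bigcup_nY_n$, so that $\dist(f,Y)=d$, and let $Z=Y+[f]$. As $Z$ is separable, the restrictions $F_n|_Z$ converge weak$^*$ along a further subsequence to some $F\in Z^*$ with $\|F\|\le1$.

We have $F|_Y=0$ and $F(f)=d$, so $\|F\|=1$ by \eqref{lowdist}. By (iv) the convergence is in norm. Hence $F_n(\phi_{n+1})=(F_n-F)(\phi_{n+1})\to0$ along this subsequence, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{th_main} and \ref{th_div}}\label{S_div}

We first reduce Theorem \ref{th_div} to the construction of a suitable sequence of vectors. We then carry out the construction for anchored defects, and finally pass to general defects. Up to \S\ref{S_end} the space $\SX$ is smooth.

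\subsection{From chains to dictionaries}

Given $f\in\SX$ and $(\psi_n)_{n\geq1}\subset\SX$, we use the notation
\[
Y_0=\{0\},\qquad Y_n=[\psi_1,\dots,\psi_n],\qquad V_n=\dist(f,Y_n),\qquad F_n=F_{f,Y_n}.
\]

\begin{definition}
The pair $(f,(\psi_n))$ is a \emph{greedy chain} if $\inf_nV_n>0$, $\sup_n\|\psi_n\|<\infty$, and
\begin{equation}\label{chain}
F_n(\psi_{n+1})=1,\qquad|F_i(\psi_{n+1})|\leq1,\qquad0\leq i<n .
\end{equation}
The first equality is required for all $n\ge0$.
\end{definition}

By Lemma \ref{L_F}, a greedy chain in a closed subspace of $\SX$ is also a greedy chain in $\SX$.

\begin{proposition}\label{P_dict}
If $(f,(\psi_n))$ is a greedy chain in $\SX$, then there is a dictionary $\cD$ for which {\rm(a)} and {\rm(b)} of Theorem \ref{th_div} hold.
\end{proposition}

\begin{proof}
Let $g_1$ and $g_2$ be the normalizations of $\psi_1$ and $\psi_2-F_0(\psi_2)\psi_1$. Then $[g_1,g_2]=Y_2$ and
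\[
F_0(g_1)>0,\qquad F_1(g_2)>0,\qquad F_0(g_2)=F_1(g_1)=0 .
\]
One of the numbers $\|g_1\pm g_2\|$ exceeds $1$. Indeed, if both were at most $1$, then $F_{g_1}(g_2)=F_{g_2}(g_1)=0$, and $F_{g_1}$, $F_{g_2}$ would be two different norming functionals of $g_1+g_2$. Normalizing the longer of the vectors $g_1\pm g_2$, we obtain a unit vector $z\in Y_2$ with
\[
|F_0(z)|<F_0(g_1),\qquad|F_1(z)|<F_1(g_2).
\]

For $\|y\|<1$ choose $a(y)>0$ so that $g(y)=a(y)z+y$ is a unit vector. Then $|a(y)-1|\le\|y\|$, so $\|g(y)-z\|\leq2\|y\|$. Hence there is $\e_0\in(0,1)$ such that
\begin{equation}\label{first2}
|F_0(g(y))|<F_0(g_1),\qquad|F_1(g(y))|<F_1(g_2),\qquad\text{if }\|y\|\leq\e_0.
\end{equation}
Let $C=\sup_n\|\psi_n\|\geq1$ and $\e=\e_0/(2C)$. Define
\[
g_k=g\big(\e(1+\tfrac1k)\psi_k\big),\quad k\geq3,\qquad\cD=\{g_k\}_{k\geq1}\cup\{g(y):\|y\|\leq\e\}.
\]
Since $z=g(0)\in\cD$ and $y=g(y)-a(y)z$, property (a) holds. In particular $\cD$ is a dictionary.

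Note that $[g_1,\dots,g_n]=Y_n$ for all $n$. To prove (b) it thus suffices to check that $g_{n+1}$ is the only maximizer of $|F_n|$ on $\cD$. For $n=0,1$ this follows from \eqref{first2}. For $n\geq2$ we have $F_n(z)=0$, and so $F_n(g(y))=F_n(y)$. By \eqref{chain},
\[
F_n(g_{n+1})=\e\big(1+\tfrac1{n+1}\big),\qquad|F_n(g_k)|\leq\e\big(1+\tfrac1k\big)\quad\text{if }k>n+1 .
\]
Moreover $F_n(g_k)=0$ if $k\leq n$, and $|F_n(g(y))|\leq\e$ if $\|y\|\le\e$. So the algorithm selects $g_1,g_2,\dots$ in this order, and $\|f_n\|=V_n$.
\end{proof}

\subsection{Anchored defects}

The next result is the main step of the proof.

\begin{proposition}\label{P_anch}
If $\SX^*$ contains an anchored defect, then $\SX$ contains a greedy chain.
\end{proposition}

\begin{proof}
Let $(F,(G_k))$ be a $c$-defect anchored at $\xi$. Lemma \ref{L_new} then applies to all finite dimensional subspaces $E$ of $\SX+[\xi]$. Put
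\[
\ga=\frac c{10},\qquad K=\frac{24}\ga,\qquad\la_n=\Big(\frac9{10}\Big)^n,\qquad\dt_n=\frac{\ga\la_n}4 .
\]
For $m\geq0$, let $\ell(m)$ be the least integer $n\geq m$ such that
\[
4\,(2/3)^{n-m}\leq\dt_n .
\]
It exists because $2/3<9/10$, and $\ell$ is a non-decreasing function.

We shall construct $f$ with $F(f)=1$, and vectors $\psi_n\in\ker F$. This guarantees that $V_n\geq1$ for all $n$.

\smallskip\noindent\emph{Step 1: the induction hypotheses.}
The times $n=0,1,2,\dots$ will be grouped into consecutive \emph{rounds}, and each round will have a \emph{target} $\bar x\in\SX$. Suppose that $n$ belongs to a round which began at time $m$, and let
\[
M_n=4\,(2/3)^{n-m}.
\]
At time $n$ we shall have $\psi_1,\dots,\psi_n\in\ker F$, vectors $x_n,e_n,u_n\in\SX$ and a functional $\Ga_n\in\SX^*$ with the following properties.
\begin{enumerate}
\item[(H1)] $f\equiv x_n+\la_ne_n\pmod{Y_n}$, and $F(x_n)=1$.
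\item[(H2)] $\|e_n\|\leq1$, $F(e_n)=0$, and $F_i(e_n)=0$ for $i<n$.
\item[(H3)] $\Ga_n|_{Y_n}=0$, $\ \Ga_n(x_n)=\xi(\Ga_n)=1$, $\ \Ga_n(e_n)=\ga$, and $\|\Ga_n\|<1+\dt_n$.
\item[(H4)] $n\leq\ell(m)$, and $\|x_n\|\leq1+\dt_{\ell(m)}$.
\item[(H5)] $F(\bar x)=\Ga_n(\bar x)=1$, and $\|\bar x\|\leq1+\dt_{\ell(\ell(m)+1)}$.
\item[(H6)] $f\equiv\bar x+u_n\pmod{Y_n}$, $\ \|u_n\|\leq KM_n$, and $|F_i(u_n)|\leq M_n$ for $i<n$.
\end{enumerate}
The purpose of a round is to replace $x_m$ by the much better almost norming vector $\bar x$. The vector $u_n$ measures what is left of this task.

\smallskip\noindent\emph{Step 2: opening a round.}
Suppose that (H1)--(H4) hold with $n=m$. Lemma \ref{L_PLR}, with $E=[\xi]$ and $\Lambda=\{F,\Ga_m\}$, gives a vector $\bar x=T\xi$ satisfying (H5). Put $u_m=x_m+\la_me_m-\bar x$. Then $\|u_m\|\leq4=M_m$, and (H6) holds.

To start at $m=0$, choose $x_0$ with $F(x_0)=1$ and $\|x_0\|\leq1+\dt_{\ell(0)}$. Apply Lemma \ref{L_new} with $E=[x_0,\xi]$ and $\eta=\dt_0$ to obtain $G$ and $e_0$, and set
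\[
f=x_0+e_0,\qquad\Ga_0=\tfrac9{10}F+\tfrac1{10}G .
\]
Then (H1)--(H4) hold with $n=m=0$.

\smallskip\noindent\emph{Step 3: lower bounds for $F_n$.}
Assume (H1)--(H6). By (H1) and (H3) we have $\Ga_n(f)=1+\ga\la_n=1+4\dt_n$. So \eqref{lowdist} gives
\[
V_n\geq\frac{1+4\dt_n}{1+\dt_n}\geq1+2\dt_n .
\]
Both $x_n$ and $\bar x$ have norm at most $1+\dt_n$, by (H4) and (H5). Applying \eqref{lowF} to the representations of $f$ in (H1) and (H6), we obtain
\begin{equation}\label{Fne}
F_n(e_n)\geq\frac{\dt_n}{\la_n}=\frac\ga4,\qquad F_n(u_n)\geq\dt_n .
\end{equation}

\smallskip\noindent\emph{Step 4: the next vector of the chain.}
Define the numbers
\[
\mu=\max\{M_n,F_n(u_n)\},\qquad a=\frac{\mu-F_n(u_n)}{F_n(e_n)}\geq0,\qquad b=\frac9{10}\,(a+\la_n).
\]
By \eqref{Fne} we have $a\leq4\mu/\ga$ and $\la_n=4\dt_n/\ga\leq4\mu/\ga$. Hence
\begin{equation}\label{ab}
a+b\leq\frac{12\mu}\ga=\frac{K\mu}2 .
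\end{equation}
By (H3) we can pick $\eta>0$ with $\frac9{10}\|\Ga_n\|+\frac1{10}(1+\eta)<1+\dt_{n+1}$. Apply Lemma \ref{L_new} with this $\eta$ and
\[
E=Y_n+[x_n,\bar x,e_n,u_n,\xi],\qquad\Lambda=\{F_0,\dots,F_n,\Ga_n\},
\]
and call the resulting pair $G$, $e_{n+1}$. Put
\[
\phi=u_n+ae_n-be_{n+1},\qquad\psi_{n+1}=\phi/\mu .
\]
Since $F(u_n)=F(f)-F(\bar x)=0$, we have $\psi_{n+1}\in\ker F$. The choice of $a$ gives $F_n(\phi)=\mu$. For $i<n$, (H2) and (H6) give
\[
|F_i(\phi)|=|F_i(u_n)|\leq M_n\leq\mu .
\]
Thus \eqref{chain} holds. Also $\|\psi_{n+1}\|\leq3K/2$, by (H6) and \eqref{ab}.

\smallskip\noindent\emph{Step 5: {\rm(H1)--(H3)} at time $n+1$.}
Set
\[
x_{n+1}=\frac{a\,x_n+\la_n\bar x}{a+\la_n},\qquad\Ga_{n+1}=\tfrac9{10}\Ga_n+\tfrac1{10}G .
\]
Modulo $Y_{n+1}$ we have
\[
f\equiv x_n+\la_ne_n\qquad\text{and}\qquad f\equiv\bar x+u_n-\phi=\bar x-ae_n+be_{n+1}.
\]
In the average of these relations with weights $a$ and $\la_n$ the vector $e_n$ cancels, and we are left with
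\[
f\equiv x_{n+1}+\frac{\la_nb}{a+\la_n}\,e_{n+1}=x_{n+1}+\la_{n+1}e_{n+1}.
\]
This proves (H1), and (H2) holds by construction.

To check (H3), recall that $G$ agrees with $F$ on $E$. Hence $\Ga_{n+1}$ vanishes on $Y_n$, and takes the value $1$ at $x_n$, $\bar x$, $x_{n+1}$ and $\xi$. Also $\Ga_{n+1}(e_{n+1})=c/10=\ga$, and $\|\Ga_{n+1}\|<1+\dt_{n+1}$ by the choice of $\eta$. Finally $\Ga_n(u_n)=\Ga_n(f)-\Ga_n(\bar x)=\ga\la_n$ and $G(\phi)=-bc$, so that
\[
\Ga_{n+1}(\phi)=\tfrac9{10}\,\ga\,(\la_n+a)-\tfrac1{10}\,bc=0 .
\]

\smallskip\noindent\emph{Step 6: {\rm(H4)--(H6)} at time $n+1$.}
We distinguish two cases.

If $a=0$, we end the round at time $n$. Here $x_{n+1}=\bar x$. Since $n+1\leq\ell(m)+1$, (H5) gives $\|x_{n+1}\|\leq1+\dt_{\ell(n+1)}$. So (H1)--(H4) hold at time $n+1$ with $m$ replaced by $n+1$, and Step 2 opens the next round.

If $a>0$, the round continues with the same target, and (H5) remains true. Now $\mu=M_n>F_n(u_n)\geq\dt_n$, which excludes $n=\ell(m)$. Hence $n+1\leq\ell(m)$. As $x_{n+1}$ is a convex combination of $x_n$ and $\bar x$, we obtain (H4). Put
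\[
u_{n+1}=u_n-\tfrac23\phi=\tfrac13u_n-\tfrac23\,(ae_n-be_{n+1}).
\]
Then $f\equiv\bar x+u_{n+1}\pmod{Y_{n+1}}$, and \eqref{ab} gives
\[
\|u_{n+1}\|\leq\tfrac13KM_n+\tfrac13KM_n=KM_{n+1}.
\]
For $i<n$ we have $|F_i(u_{n+1})|=\frac13|F_i(u_n)|\leq M_{n+1}$. For $i=n$, using that $0<F_n(u_n)<M_n$,
\[
|F_n(u_{n+1})|=\big|F_n(u_n)-\tfrac23M_n\big|\leq\tfrac23M_n=M_{n+1}.
\]
This proves (H6) and completes the induction. By Step 4, $(f,(\psi_n))$ is a greedy chain.
\end{proof}

\subsection{General defects}

When the defect is not anchored we use a simpler construction, in which each step reaches a new almost norming vector at once. If it does not produce a chain, it produces an anchored defect.

\begin{proposition}\label{P_gen}
Let $\SX$ be separable, and suppose that $\SX^*$ contains a defect. Then $\SX$ contains a greedy chain, or $\SX^*$ contains an anchored defect.
\end{proposition}

\begin{proof}
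Let $(F,(G_k))$ be a $c$-defect, and choose $\xi\in\SX^{**}$ with $\|\xi\|=\xi(F)=1$. Fix $f=y_0$ with $F(f)=1$ and $\|f\|>1$. We construct $y_1,y_2,\dots\in\SX$ and work with
\[
\phi_n=y_{n-1}-y_n,\qquad Y_n=[\phi_1,\dots,\phi_n],
\]
so that $f\equiv y_n\pmod{Y_n}$. As before, $V_n=\dist(f,Y_n)$ and $F_n=F_{f,Y_n}$. We require
\begin{equation}\label{gen1}
F(y_n)=1,\qquad V_n>1,\qquad\|y_n\|\leq1+\tfrac2n\quad(n\geq1),
\end{equation}
and
\begin{equation}\label{gen2}
F_i(y_n)=\xi(F_i),\qquad\|F_n-F_i\|\geq c/4,\qquad0\leq i<n.
\end{equation}

\smallskip\noindent\emph{Step 1: choice of $y_{n+1}$.}
Suppose that $y_0,\dots,y_n$ have been chosen. Consider the convex function
\[
h(\theta)=\dist\big((1-\theta)y_n+\theta\xi,\,Y_n\big),\qquad\theta\in\SR,
\]
with the distance taken in $\SX^{**}$. Testing against $F$ shows that $h\geq1$. Moreover $h(0)=V_n>1$ and $h(1)=1$. Let $\theta_0\in(0,1]$ be the least positive number with $h(\theta_0)=1$, and put
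\[
\rho=h(\theta_0/2)-1>0,\qquad s=\min\Big\{\frac\rho4,\frac1{n+1}\Big\},\qquad\kappa=c\,\theta_0\,s .
\]
By convexity, $h\geq1+\rho$ on $[0,\theta_0/2]$. Choose $\eta>0$ so small that
\[
\eta\leq\frac\kappa{12},\qquad\frac{1+\rho}{1+\eta}\geq1+\frac{3\rho}4,\qquad\frac{1+\kappa/2}{1+\eta}\geq1+\frac\kappa3 .
\]
Apply Lemma \ref{L_PLR} with $E=Y_n+[y_n,\xi]$ and $\Lambda=\{F,F_0,\dots,F_n\}$, and let $x=T\xi$. Then $\|x\|\le1+\eta$ and
\begin{equation}\label{hPLR}
\frac{h(\theta)}{1+\eta}\leq\dist\big((1-\theta)y_n+\theta x,\,Y_n\big)\leq(1+\eta)\,h(\theta),\qquad\theta\in\SR.
\end{equation}
Next apply Lemma \ref{L_new} with $E=Y_n+[y_n,x]$, the same $\Lambda$ and the same $\eta$, to obtain $G$ and $e$. Define
\[
y_{n+1}=x+se .
\]
Then $F(y_{n+1})=1$, $\|y_{n+1}\|\leq1+\frac2{n+1}$, and $F_i(y_{n+1})=\xi(F_i)$ for $i\leq n$.

\smallskip\noindent\emph{Step 2: estimates for $V_{n+1}$ and $F_{n+1}$.}
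Write $z_\theta=(1-\theta)y_n+\theta y_{n+1}$, so that
\[
V_{n+1}=\inf_{\theta\in\SR}\dist(z_\theta,Y_n).
\]
If $\theta\leq0$, then, since $\xi(F_n)\le1<V_n$,
\[
\dist(z_\theta,Y_n)\geq F_n(z_\theta)=V_n-\theta\big(V_n-\xi(F_n)\big)\geq V_n\geq1+\rho .
\]
If $0\leq\theta\leq\theta_0/2$, then \eqref{hPLR} gives
\[
\dist(z_\theta,Y_n)\geq\frac{1+\rho}{1+\eta}-s\geq1+\frac\rho2 .
\]
If $\theta\geq\theta_0/2$, then $G(z_\theta)=1+\theta sc\geq1+\kappa/2$, and \eqref{lowdist} gives $\dist(z_\theta,Y_n)\geq1+\kappa/3$. Since $\kappa\leq\rho/4$, we conclude that
\[
V_{n+1}\geq1+\kappa/3 .
\]

On the other hand $f\equiv x'+\theta_0se\pmod{Y_{n+1}}$, where $x'=(1-\theta_0)y_n+\theta_0x$. By \eqref{hPLR} we have $\dist(x',Y_{n+1})\leq1+\eta$. So \eqref{lowF} yields
\[
F_{n+1}(e)\geq\frac{\kappa/3-\eta}{\theta_0s}\geq\frac c4 .
\]
As $\|e\|\le1$ and $F_i(e)=0$ for $i\leq n$, this completes the proof of \eqref{gen1} and \eqref{gen2} at time $n+1$.

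\smallskip\noindent\emph{Step 3: the alternative.}
By \eqref{gen2},
\[
F_i(\phi_{n+1})=0\quad(i<n),\qquad\beta_n:=F_n(\phi_{n+1})=V_n-\xi(F_n)>0 .
\]
If $\inf_n\beta_n>0$, then $f$ and the vectors $\psi_{n+1}=\phi_{n+1}/\beta_n$ form a greedy chain.

Otherwise there are $n_1<n_2<\dots$ with $\beta_{n_k}\to0$. By \eqref{gen1} we have $V_n\to1$, and hence $\xi(F_{n_k})\to1$. Since $\SX$ is separable, we may assume that $F_{n_k}$ converges weak$^*$ to some $F'$. This functional vanishes on every $Y_n$, so
\[
F'(y_n)=F'(f)=\lim_kV_{n_k}=1\qquad\text{for all }n.
\]
Since $\|y_n\|\to1$, it follows that $\|F'\|=1$. By \eqref{gen2}, after deleting at most one term we have $\|F_{n_k}-F'\|\geq c/8$ for all $k$. So $(F',(F_{n_k}))$ is a defect.

Let $\xi'$ be a weak$^*$ cluster point of $(y_n)$ in $\SX^{**}$. Then $\|\xi'\|\leq1$ and $\xi'(F')=1$. By \eqref{gen2} we also have $\xi'(F_i)=\xi(F_i)$ for every $i$. Hence $\xi'(F_{n_k})\to1$, and the defect is anchored at $\xi'$.
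\end{proof}

\subsection{End of the proofs}\label{S_end}

\begin{proof}[Proof of Theorem \ref{th_div}]
There is a separable closed subspace $Z$ whose dual contains a defect. By Propositions \ref{P_gen} and \ref{P_anch}, applied to $Z$, there is a greedy chain in $Z$, and hence in $\SX$. Now apply Proposition \ref{P_dict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Propositions \ref{P_KK} and \ref{P_conv} give (iv)$\Rightarrow$(iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. A realization for $\tau=1$ is a realization for every $\tau$. So for smooth spaces (ii)$\Rightarrow$(iv) follows from Theorem \ref{th_div}.

For completeness we recall why (ii) fails when $\SX$ is not smooth; cf.\ \cite{Der17}. Let $f$ be a unit vector with two different norming functionals $F$ and $G$, and take a unit vector $g\in\ker G\setminus\ker F$. Let $\cD$ consist of $g$ and the unit sphere of $\ker F$. This is a dictionary, $g$ maximizes $|F|$ on it, and $0$ is a best approximant to $f$ from $[g]$. Using $F$ and $g$ at every step, we obtain a realization with $f_n=f$ for all $n$.

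Finally, let $\SX$ be separable, and let $(F,(G_k))$ be a defect in $Z^*$ for some closed subspace $Z$. Extend each $G_k$ to $\SX$ preserving its norm, and pass to a weak$^*$ convergent subsequence. The limit extends $F$, so it has norm one, and we obtain a defect in $\SX^*$. This proves the last assertion.
\end{proof}

\begin{remark}
One may replace $\tau$ in \eqref{greedy} by a sequence $\tau_n\in[0,1]$. If $\limsup\tau_n>0$, the criterion for convergence is still (iv). Indeed, the proof of Proposition \ref{P_conv} can be run along a subsequence, and the divergent realizations above are admissible for all $(\tau_n)$.
\end{remark}

\begin{remark}
The results of \S\ref{S_suf} hold, with the same proofs, for complex scalars. The bound for $|F_n(u_{n+1})|$ in Step 6 of Proposition \ref{P_anch} uses the order of the real line, and we make no claim about the necessity of (iv) in complex spaces.
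\end{remark}

\section{The WCGA in reflexive and in separable spaces}\label{S_app}

We shall use three classical facts, for which we refer to \cite[Chapters I and II]{DGZ}.
\begin{enumerate}
\item[(F1)] (\v Smulian) The norm is Fr\'echet differentiable at a unit vector $x$ if and only if every sequence $(G_k)$ in the dual unit ball with $G_k(x)\to1$ converges in norm. The limit is then $F_x$.
\item[(F2)] A separable space with a Fr\'echet differentiable norm has a separable dual.
\item[(F3)] If $\SX^*$ is separable, then $\SX$ has an equivalent norm whose dual norm is locally uniformly rotund. That is, $\|G_k\|\le1=\|F\|$ and $\|G_k+F\|\to2$ imply $\|G_k-F\|\to0$. Such a norm on $\SX$ is Fr\'echet differentiable.
\end{enumerate}

\subsection{Reflexive spaces}

\begin{proof}[Proof of Corollary \ref{c_refl}]
Assume (iv), and suppose that the norm is not Fr\'echet differentiable at a unit vector $x$. By (F1) there are $\e>0$, functionals $G_k$ of norm at most $1$ and unit vectors $z_k$ such that
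\[
G_k(x)\to1,\qquad|(G_k-F_x)(z_k)|\geq\e .
\]
Let $Z$ be the closed span of $x$ and the $z_k$. Every weak$^*$ cluster point of $(G_k|_Z)$ is a norming functional of $x$, so $G_k|_Z\to F_x|_Z$ weak$^*$ by smoothness. This contradicts (iv).

Conversely, let $\SX$ be reflexive with a Fr\'echet differentiable norm. Every closed subspace $Z$ has the same two properties. If $\|G_k\|\le1=\|F\|$ and $G_k\to F$ weak$^*$ in $Z^*$, take a unit vector $x\in Z$ with $F(x)=1$. Then $G_k(x)\to1$, and (F1) gives $\|G_k-F\|\to0$. So (iv) holds.
\end{proof}

\subsection{Equivalent norms}

\begin{proof}[Proof of Corollary \ref{c_iso}]
Necessity follows from Corollary \ref{c_refl} and (F2). For sufficiency, take the norm given by (F3), which is smooth. If $\|G_k\|\le1=\|F\|$ and $G_k\to F$ weak$^*$, then $\|G_k+F\|\to2$ by lower semicontinuity, and so $\|G_k-F\|\to0$. Now apply Theorem \ref{th_main}.
\end{proof}

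\subsection{Divergence for a Fr\'echet differentiable norm}

\begin{proof}[Proof of Corollary \ref{c_ex}]
By (F3), $c_0$ has an equivalent Fr\'echet differentiable norm $|\cdot|$. Call the resulting space $\SX_0$. By James' theorem \cite{Jam64} there is a norm-one functional $F\in\SX_0^*$ which does not attain its norm. Choose $\xi\in\SX_0^{**}$ with $|\xi|=\xi(F)=1$; then $\xi\notin\SX_0$. Let $(H_j)_{j\ge1}$ be dense in the unit ball of $\ker\xi\subset\SX_0^*$, and define
\[
S\colon\SX_0\to\ell^2,\qquad Sx=\big(2^{-j}H_j(x)\big)_{j\geq1}.
\]
If $Sx=0$, then $x$ vanishes on $\ker\xi$, so it is a multiple of $\xi$, and therefore $x=0$. Thus $S$ is injective. On $\SX=\SX_0\oplus\ell^2$ consider the equivalent norm
\[
\|(x,y)\|=\big(|x|^2+\|y\|_2^2\big)^{1/2}+\big(\|Sx\|_2^2+\|y\|_2^2\big)^{1/2}.
\]
Both radicands are Fr\'echet differentiable, and they are positive when $(x,y)\neq0$. So this norm is Fr\'echet differentiable away from $0$.

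Define $\tilde F(x,y)=F(x)$ and $G_k(x,y)=F(x)+y_k$. Since $\|(x,y)\|\geq|x|+\|y\|_2$, these functionals have norm at most $1$. Clearly $G_k\to\tilde F$ weak$^*$, and testing on the $k$th basis vector of $\ell^2$ gives $\|G_k-\tilde F\|\geq1/2$.

By Lemma \ref{L_PLR} there are $x_m\in\SX_0$ with $|x_m|\to1$, $F(x_m)=1$ and $H_j(x_m)=0$ for $j\leq m$. Then $\|Sx_m\|_2\to0$, so $\|(x_m,0)\|\to1$, and consequently $\|\tilde F\|=1$. Hence $(\tilde F,(G_k))$ is a defect in $\SX^*$, and Theorem \ref{th_div} applies.
\end{proof}

\end{document}
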